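\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Wcal}{{\mathcal W}}

\begin{document}

\title{A short proof that first mixed eigenfunctions of triangles have no hot spots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatcher's theorem on triangles with mixed Dirichlet-Neumann boundary conditions asserts that the first eigenfunction has at most one critical point, that this point lies on a Neumann edge, and that the eigenfunction increases in some fixed direction. We give a short proof based on comparison with a cosine. The last assertion turns out to be false when two edges are Dirichlet and the third has an obtuse endpoint. We prove it in every other case, and we prove the assertions about critical points in all cases.
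\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $P\subseteq\Rbb^2$ be an open triangle, let $D$ be the union of one or two of its open edges, and let $N$ be the union of the remaining open edges. We write $\lambda=k^2$, with $k>0$, for the lowest eigenvalue of the problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=\lambda u&\text{in }P,\\
u=0&\text{on }D,\\
\partial_\nu u=0&\text{on }N,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal. This eigenvalue is simple, and $u$ will always denote a corresponding eigenfunction that is positive in $P$.

A \textit{critical point} of $u$ is a point of $\overline P$, other than a vertex, at which $\nabla u=0$. A vertex is \textit{mixed} if it joins an edge in $D$ to an edge in $N$. When $N$ has two edges, their common endpoint $v$ is the \textit{Neumann vertex}, and we denote its angle by $\beta$. We call $(P,D,N)$ \textit{overhanging} if $D$ has two edges and one of the mixed vertices is obtuse.

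\begin{thm}\label{mainthm}
For every $(P,D,N)$, the eigenfunction $u$ has at most one critical point, and any critical point belongs to $N$. Moreover, a constant vector field $L$ satisfying $Lu>0$ in $P$ exists if and only if $(P,D,N)$ is not overhanging.
\end{thm}

This is Theorem 1.1 of Hatcher \cite{hatcher} with one correction: there, $L$ is claimed to exist for every triple. The following remark shows that the correction is necessary.

\begin{remk}\label{counterexample}
Let $N$ be a single edge contained in the $x$-axis, and suppose that $L=a\partial_x+b\partial_y$ satisfies $Lu>0$ in $P$. By continuity, $au_x=Lu\geq0$ on $N$. Since $u$ is positive on $N$ and zero at its endpoints, $u_x$ takes both signs there. Hence $a=0$. If the triple is overhanging, then some vertical chord of $P$ has both endpoints in $D$. On this chord $u_y$ takes both signs, so $L$ cannot exist. The triangle with vertices $(0,0)$, $(1,0)$, $(-1,1)$ is an example.

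In \cite[Proposition 7.1]{hatcher}, interior critical points are excluded by taking $L$ along the bisector of the angle opposite to $N$. As we have just seen, $L$ must be normal to $N$, so this choice can work only for isosceles triangles. When neither mixed vertex is obtuse, \cite[Theorem 1.5]{hatcher} can be used instead. For overhanging triples, we know of no earlier valid proof that $u$ has no interior critical points.
\end{remk}

Theorem \ref{mainthm} is a mixed counterpart of Rauch's hot spots conjecture for the second Neumann eigenfunction, which was proved for triangles by Judge and Mondal \cite{judgemondal}; see also \cite{CGY}. Hatcher adapts their method. His proof uses expansions at all types of vertices, finiteness of the critical set, the nodal graphs of derivatives of $u$ along Killing fields, indices of critical points, and a boundary integral formula of Tao. Other proofs are available when $D$ is one edge. Li and Yao \cite{liyao} treat this case by moving planes, together with vertex analysis and nodal lines when $v$ is obtuse. For acute triangles, Aldeghi and Rohleder \cite{AR} obtain monotonicity from a variational principle for vector fields. Bucur and Fragal\`a \cite{BF} prove by a continuity method that $u$ is log-concave when no angle is obtuse. The papers \cite{hatcher} and \cite{liyao} also determine which edge contains the critical point, a refinement that we do not pursue.

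Our proof rests on one lemma. At a critical point $p$ on a Neumann edge, we subtract from $u$ the function $u(p)\cos ky$, where $y$ is the distance to the line containing the edge. The difference has either just one positive or just one negative nodal domain in a suitable strip, and this fixes the sign of the second derivative of $u$ along the edge. Counting critical points on $N$ then becomes an exercise in one variable, and the maximum principle produces $L$. No nodal set of a derivative of $u$ is examined, and only the Neumann vertex requires an expansion. Overhanging triples need one more argument, in which we map $P$ conformally to a half-strip and rearrange the even and odd parts of the eigenfunction separately.

Several of these ideas have precedents. Comparison with a one-dimensional solution at a critical point goes back at least to Chen and Huang \cite{chenhuang} and Sakaguchi \cite{sakaguchi}, and Miyamoto \cite{miyamoto} used a similar comparison with a Bessel function in the hot spots problem. The use of nodal domains as test functions is due to Courant, and it appears in the present setting in \cite[Section 4]{hatcher}. Conformal maps were applied to mixed hot spots problems in \cite{BPP}. The rearrangements we use are classical; see \cite{BS}.

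In Section \ref{boundary}, we record the behavior of $u$ at the boundary. Section \ref{edge} contains the comparison lemma and the count of critical points on $N$, and Section \ref{fields} contains the maximum principle for $Lu$. Section \ref{overhang} is needed only for overhanging triples. We assemble the proof of Theorem \ref{mainthm} in Section \ref{final}.

\section{Behavior at the boundary}\label{boundary}

We use the following standard facts. The function $u$ is continuous on $\overline P$, and it extends analytically across each open edge by odd or even reflection. By the strong maximum principle, $u>0$ on $N$. By the Hopf lemma,
\begin{equation}\label{hopf}
\nabla u=-|\nabla u|\,\nu\neq0\quad\text{on }D.
\end{equation}
Let $H^1_D$ be the space of functions in $H^1(P)$ with zero trace on $D$, and put
$$\Ecal(f,g)=\int_P\big(\nabla f\cdot\nabla g-\lambda fg\big).$$
For every $\phi\in H^1_D$ we have $\Ecal(u,\phi)=0$, and the variational characterization of $\lambda$ says that
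\begin{equation}\label{rayleigh}
\Ecal(\phi,\phi)>0\quad\text{unless $\phi$ is a multiple of $u$}.
\end{equation}

\begin{lem}\label{vertex}
Suppose that $N$ has two edges, and choose polar coordinates at $v$ in which they lie along $\theta=0$ and $\theta=\beta$. Then $u(r,0)+u(r,\beta)<2u(v)$ for all small $r>0$.
\end{lem}

\begin{proof}
Let $\omega=\pi/\beta>1$, and fix a small $r_0\leq1/k$. For $r\leq r_0$, the Fourier cosine coefficients of $u(r,\cdot)$ are bounded solutions of Bessel equations, so
$$u(r,\theta)=\sum_{n\geq0}a_nJ_{n\omega}(kr)\cos n\omega\theta.$$
For $m\geq0$ and $0\leq t\leq1$, the power series of $J_m(t)$ shows that it lies between $3/4$ and $1$ times $(t/2)^m/\Gamma(m+1)$. The Fourier coefficients at $r=r_0$ are bounded, so the $n$th term above is at most $C(r/r_0)^{n\omega}$ in absolute value. In particular, $a_0=u(v)$. Also $a_0>0$, because $a_0J_0(kr_0)$ is the mean of $u(r_0,\cdot)$. When we add the values at $\theta=0$ and $\theta=\beta$, the terms with $n=1$ cancel. Therefore
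$$u(r,0)+u(r,\beta)=2a_0J_0(kr)+O(r^{2\omega})=2u(v)-\tfrac12\lambda a_0r^2+o(r^2).\qedhere$$
\end{proof}

\section{Critical points on a Neumann edge}\label{edge}

Set $s=1$ if $N$ is a single edge or if $\beta>\pi/2$. Set $s=-1$ if $N$ has two edges and $\beta\leq\pi/2$.

\begin{lem}\label{comparison}
Let $p$ be a critical point of $u$ on a Neumann edge $e$. Choose coordinates in which $p$ is the origin, $e\subseteq\{y=0\}$, and $P\subseteq\{y>0\}$. Then $s\,u_{xx}(p)<0$.
\end{lem}

\begin{proof}
Define
$$w=u-u(p)\cos ky,\qquad Q=P\cap\Big\{y<\frac{\pi}{2k}\Big\},\qquad T=P\cap\Big\{y=\frac{\pi}{2k}\Big\}.$$
The set $Q$ is convex, and $T$ is a segment or is empty. Note that $w>0$ on $T$ and $w\leq0$ on $D\cap\overline Q$. By a \textit{nodal domain} we mean a component of $Q\cap\{w\neq0\}$.

Suppose that $\Omega$ is a nodal domain and that $w=0$ on $\partial\Omega\cap(D\cup T)$. Then the function $\phi$ that equals $w$ in $\Omega$ and $0$ elsewhere belongs to $H^1_D$. It is not a multiple of $u$, since it is nonzero and tends to $0$ at $p$. By (\ref{rayleigh}) and Green's formula,
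\begin{equation}\label{key}
0<\Ecal(\phi,\phi)=\Ecal(w,\phi)=-u(p)\,\Ecal(\cos ky,\phi)=k\,u(p)\int_{N\setminus e}\phi\,\nu_y\sin ky.
\end{equation}
If $N=e$, the last integral is zero. Otherwise the vertical component $\nu_y$ of the normal equals $\cos\beta$ on $N\setminus e$. In either case, (\ref{key}) is impossible if $sw>0$ in $\Omega$.

We claim that there is at most one nodal domain on which $sw>0$. If $s=1$, then $w$ vanishes on $\partial\Omega\cap D$ for any such domain $\Omega$, so $\partial\Omega$ must meet $T$. If $s=-1$, then $\partial\Omega$ misses $T$, so it must meet $D\cap\{y<\pi/2k\}$. This set is a segment, because $D$ is then a single edge. In each case we have found one fixed segment in $\partial Q$, with $sw>0$ at all of its points, that meets the boundary of every such domain. Only one nodal domain borders this segment, and the claim follows.

Now extend $w$ evenly across $e$. It is analytic near $p$, it satisfies $-\Delta w=\lambda w$, and both $w$ and $\nabla w$ vanish at $p$. It is not identically zero, since $w=-u(p)$ at a mixed endpoint of $e$. The first nonzero term of its Taylor series is harmonic and even in $y$. Thus, in polar coordinates at $p$,
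$$w=cr^n\cos n\theta+O(r^{n+1}),\qquad c\neq0,\quad n\geq2.$$
If $n=2$ and $sc<0$, we are done, because $u_{xx}(p)=w_{xx}(p)=2c$.

Otherwise there are angles $0<\theta_1<\theta_2<\theta_3<\pi$ at which $sc\cos n\theta$ has the signs $+,-,+$. The function $sw$ has these same signs on short segments $\sigma_1,\sigma_2,\sigma_3\subseteq Q$ that leave $p$ in these directions. By the claim, there is a polygonal Jordan curve in $(Q\cap\{sw>0\})\cup\{p\}$ that leaves $p$ along $\sigma_1$ and returns along $\sigma_3$. By convexity, the region it encloses lies in $Q$. This region therefore contains $\sigma_2$, and with it the nodal domain $\Omega$ containing $\sigma_2$. Hence $\overline\Omega\subseteq Q\cup\{p\}$. Then (\ref{key}) applies to $\Omega$ and its right side is zero, a contradiction.
\end{proof}

\begin{prop}\label{count}
There is at most one critical point in $N$. If $N$ has two edges and $\beta\leq\pi/2$, there is none.
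\end{prop}

\begin{proof}
The critical points of $u$ on a Neumann edge $e$ are exactly those of the restriction $u|_e$.

If $s=-1$, Lemma \ref{comparison} shows that each of them is a strict local minimum of $u|_e$. But $u$ is positive on $e$ and vanishes at its mixed endpoint. Between that endpoint and a strict local minimum there would be a local maximum of $u|_e$, which is impossible.

If $s=1$, each critical point is a strict local maximum of $u|_e$. Two of them would have a local minimum between them, so each edge contains at most one. If two Neumann edges each contained one, then $u$ would decrease strictly from both of these points to $v$. This contradicts Lemma \ref{vertex}.
\end{proof}

\section{Applying constant vector fields}\label{fields}

The next lemma is the usual maximum principle below the first Dirichlet eigenvalue. We include a proof because $\nabla u$ need not be bounded near the vertices.

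\begin{lem}\label{maxprinciple}
Let $L$ be a constant vector field. If $Lu\geq0$ on $D\cup N$ and $Lu>0$ somewhere on $D$, then $Lu>0$ in $P$.
\end{lem}

\begin{proof}
Let $\varphi>0$ be a first Dirichlet eigenfunction of $P$. Its eigenvalue $\mu$ exceeds $\lambda$, by (\ref{rayleigh}). Since $P$ is convex, $\varphi$ is Lipschitz: a quadratic barrier at each edge gives $\varphi\leq C\operatorname{dist}(\cdot,\partial P)$, and interior estimates then bound $\nabla\varphi$.

Let $A_\delta$ be the set of points of $P$ within $2\delta$ of a vertex. Choose a smooth function $0\leq\eta\leq1$ that vanishes within $\delta$ of the vertices, equals $1$ off $A_\delta$, and satisfies $|\nabla\eta|^2+|\Delta\eta|\leq C\delta^{-2}$. Then $-\Delta(\eta\varphi)=\mu\eta\varphi+R$, where $R$ vanishes off $A_\delta$ and $|R|\leq C/\delta$. In particular, $\|R\|_{L^2}$ is bounded independently of $\delta$.

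Put $f=-Lu\in L^2(P)$ and $f^+=\max(f,0)$. Let $\chi$ be a smooth convex function that vanishes on a neighborhood of $(-\infty,0]$ and has $0\leq\chi'\leq1$. Then $\chi(f)$ vanishes near the open edges, and
$$-\Delta\chi(f)\leq\lambda f\chi'(f)\leq\lambda f^+.$$
Integration by parts produces no boundary terms and gives
$$\int_P\chi(f)\,(\mu\eta\varphi+R)\leq\lambda\int_Pf^+\varphi.$$
The term containing $R$ is at most $C\|f\|_{L^2(A_\delta)}$ in absolute value, so it disappears as $\delta\to0$. Letting $\chi(t)$ tend to $\max(t,0)$, we then obtain $\mu\int f^+\varphi\leq\lambda\int f^+\varphi$. Hence $f^+=0$. So $Lu$ is nonnegative, superharmonic, and not identically zero, and it is therefore positive in $P$.
\end{proof}

\section{Triangles with an obtuse mixed vertex}\label{overhang}

We use two classical facts about rearrangements (see \cite{BS,liebloss}). First, if $F\in H^1(\Rbb^2)$ is nonnegative and we replace each $F(x,\cdot)$ by its symmetric decreasing rearrangement, then the result belongs to $H^1(\Rbb^2)$ and its Dirichlet integral is at most that of $F$. This is the P\'olya--Szeg\H{o} inequality for Steiner symmetrization. Second, nonnegative functions on $(0,\infty)$ and their decreasing rearrangements satisfy the Hardy--Littlewood inequality $\int fgh\leq\int f^*g^*h^*$.

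\begin{prop}\label{interior}
If $(P,D,N)$ is overhanging, then $\nabla u\neq0$ in $P$.
\end{prop}

\begin{proof}
Let $\alpha_1>\pi/2>\alpha_2$ be the angles at the mixed vertices, and let $\gamma$ be the third angle. The map $\zeta\mapsto\sin\zeta$ takes the half-strip
$$S=\{\zeta=x+iy: |x|<\pi/2,\ y>0\}$$
conformally onto the upper half-plane. Follow it by the Schwarz--Christoffel map with derivative $(\xi+1)^{\alpha_1/\pi-1}(\xi-1)^{\alpha_2/\pi-1}$. After applying a similarity to $P$, we obtain a conformal map $\Phi:S\to P$ that takes the base of $S$ to $N$ and the vertical sides to $D$. Put
$$A=|1+\sin\zeta|=\cosh y+\sin x,\qquad B=|1-\sin\zeta|=\cosh y-\sin x.$$
Since $|\cos\zeta|^2=AB$, the weight $\rho=|\Phi'|^2$ is given by
\begin{equation}\label{weight}
\rho=A^{2\alpha_1/\pi-1}B^{2\alpha_2/\pi-1}=(AB)^{-\gamma/\pi}e^{\kappa\ell},\qquad \kappa=\frac{\alpha_1-\alpha_2}{\pi},\quad \ell=\log\frac AB.
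\end{equation}

The function $U=u\circ\Phi$ satisfies $-\Delta U=\lambda\rho U$. Let $\Wcal$ be the space of functions in $H^1(S)$ that vanish on the vertical sides. By conformal invariance of the Dirichlet integral and the Poincar\'e inequality, composition with $\Phi$ identifies $H^1_D$ with $\Wcal$. Thus (\ref{rayleigh}) shows that any $W\in\Wcal$ with
\begin{equation}\label{competitor}
\int_S|\nabla W|^2\leq\int_S|\nabla U|^2\qquad\text{and}\qquad\int_S\rho W^2\geq\int_S\rho U^2
\end{equation}
equals $\pm U$. We apply this once for each half of $S$.

\medskip
\textit{Step 1: $U_x>0$ where $x<0$.} In the first formula of (\ref{weight}), the exponent of $A$ is positive and that of $B$ is negative, so $\rho_x>0$. Fix $c\in(-\pi/2,0)$. In the substrip $|x-c|<c+\pi/2$, exchange the values of $U$ at points symmetric about $x=c$ wherever this puts the larger value on the right. Leave $U$ unchanged elsewhere. Since $U$ vanishes on the left side of $S$, the resulting function $W$ belongs to $\Wcal$. It has the same Dirichlet integral as $U$, and $\rho_x>0$ gives the second inequality in (\ref{competitor}). Hence $W=U$, and so $U_x\geq0$ on the line $x=c$.

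It follows that, where $x<0$,
$$\Delta U_x=-\lambda(\rho_xU+\rho U_x)<0.$$
Thus the nonnegative function $U_x$ has no local minimum in this region, and in particular no zero.

\medskip
\textit{Step 2: $U_y<0$ where $x\geq0$.} Write $U=U_0+U_1$ and $\rho=\rho_0+\rho_1$, where the subscripts $0$ and $1$ denote the even and odd parts in $x$. By (\ref{weight}),
$$\rho_0=(AB)^{-\gamma/\pi}\cosh\kappa\ell,\qquad\rho_1=(AB)^{-\gamma/\pi}\sinh\kappa\ell.$$
The product $AB=\cosh^2y-\sin^2x$ has positive $y$-derivative. For $x\geq0$, the function $\ell$ is nonnegative and nonincreasing in $y$. Therefore
\begin{equation}\label{signs}
\rho_0>0,\quad\rho_1\geq0,\quad\partial_y\rho_0<0,\quad\partial_y\rho_1\leq0\qquad\text{for }x\geq0.
\end{equation}
With $S_+=S\cap\{x>0\}$, we have
\begin{align*}
\int_S|\nabla U|^2&=2\int_{S_+}\big(|\nabla U_0|^2+|\nabla U_1|^2\big),\\
\int_S\rho U^2&=2\int_{S_+}\big(\rho_0U_0^2+\rho_0U_1^2+2\rho_1U_0U_1\big).
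\end{align*}
For $x>0$, let $W_j(x,\cdot)$ be the decreasing rearrangement of $|U_j(x,\cdot)|$ on $(0,\infty)$. Extend $W_0$ evenly and $W_1$ oddly in $x$, and put $W=W_0+W_1$. Apply the P\'olya--Szeg\H{o} inequality to $U_0$ on $S$ and to $|U_1|$ on $S_+$, each reflected evenly in $y$ and extended by zero. It shows that $W\in\Wcal$ and gives the first inequality in (\ref{competitor}). By (\ref{signs}), each $\rho_j(x,\cdot)$ is its own decreasing rearrangement for $x>0$, so the Hardy--Littlewood inequality gives the second. Since $W_0\geq0$, we conclude that $W=U$. Thus $U_j\geq0$ and $\partial_yU_j\leq0$ for $x\geq0$ and $j=0,1$.

The even part of the equation for $U$ is $-\Delta U_0=\lambda(\rho_0U_0+\rho_1U_1)$. Differentiating it and using (\ref{signs}), we find that
$$\Delta\,\partial_yU_0\geq-\lambda U_0\,\partial_y\rho_0>0\qquad\text{for }x\geq0.$$
By evenness, $\partial_yU_0$ is nonpositive with positive Laplacian throughout $S$, so it has no zero. Hence $U_y=\partial_yU_0+\partial_yU_1<0$ for $x\geq0$.

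\medskip
The two steps show that $\nabla U\neq0$ in $S$, and so $\nabla u\neq0$ in $P$.
\end{proof}

\section{Monotonicity on triangles: proof of Theorem \ref{mainthm}}\label{final}

\begin{prop}\label{monotone}
If $(P,D,N)$ is not overhanging, then some constant vector field $L$ satisfies $Lu>0$ in $P$.
\end{prop}

\begin{proof}
We verify the hypotheses of Lemma \ref{maxprinciple} using two observations. First, if $L$ is the outward unit normal to a Neumann edge $e$, then $Lu=0$ on $e$. By (\ref{hopf}), $Lu=|\nabla u|\cos\alpha$ on a Dirichlet edge that meets $e$ at the angle $\alpha$. Second, if $N$ has two edges and one of them contains no critical point, then $\nabla u$ points toward $v$ along that edge, because $u$ vanishes at its other endpoint.

If $N$ is a single edge, let $L$ be its outward normal. Neither mixed angle is obtuse and at least one is acute, so the first observation suffices.

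If $N$ has two edges and $\beta\leq\pi/2$, let $L$ be the inward normal to $D$. Then $Lu>0$ on $D$ by (\ref{hopf}), and $Lu>0$ on $N$ by Proposition \ref{count} and the second observation.

If $\beta>\pi/2$, Proposition \ref{count} provides a Neumann edge $e'$ with no critical point. Let $L$ be the outward normal to the other Neumann edge $e$. Then $Lu=0$ on $e$ and $Lu>0$ on $e'$. Also $Lu>0$ on $D$, because the mixed angles are acute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Propositions \ref{interior} and \ref{monotone} together exclude critical points in $P$. There are none in $D$ by (\ref{hopf}), and there is at most one in $N$ by Proposition \ref{count}. The statement about $L$ follows from Proposition \ref{monotone} and Remark \ref{counterexample}.
\end{proof}

\end{document}
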